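\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\textsf{ALG}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bgg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bJ}{\mathbf{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Chen--Patel Lower Bound\\ for Adaptive Tolerant Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Patel [FOCS 2023] that $k^{\Omega(\log(1/(\eps_2-\eps_1)))}$ adaptive queries are needed to distinguish functions $\eps_1$-close to a $k$-junta from functions $\eps_2$-far from every $k$-junta. Our hard functions are random only on a fixed set of inputs, built from the matrices whose rows all have the same sum. The analysis consists of a birthday bound and one application of Hoeffding's inequality. We also recover the stronger form of their theorem, in which $\eps_1$ and $\eps_2$ may tend to zero, and remove one of its hypotheses.
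\end{abstract}

\section{Introduction}

\noindent\textbf{Junta Testing.}
A function $f:\{0,1\}^n\to\{0,1\}$ is a \emph{$k$-junta} if some $k$ of its variables determine its value. The cost of telling $k$-juntas from functions at constant distance from all of them is known: it is $\Theta(k\log k)$ adaptive queries \cite{Bla09,Sag18}. An earlier $\Omega(k)$ bound, due to Chockler and Gutfreund \cite{CG04}, compares a random function of $k+1$ variables with a random function that ignores one of them. That comparison is the starting point of this paper.\medskip

\noindent\textbf{Tolerant Testing.}
In the tolerant model of Parnas, Ron and Rubinfeld \cite{PRR06}, functions that nearly have the property must be accepted too. A \emph{$(k,\eps_1,\eps_2)$-tester} is a randomized, adaptive algorithm that queries a Boolean function $f$ on any number of variables. It accepts with probability at least $2/3$ if $f$ is at distance at most $\eps_1$ from some $k$-junta. It rejects with probability at least $2/3$ if $f$ is at distance at least $\eps_2$ from every $k$-junta.\medskip

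\noindent\textbf{Previous Results on Tolerant Junta Testing.}
For a small constant gap $\eps_2-\eps_1$, the non-adaptive query complexity is $2^{\tilde\Theta(\sqrt k)}$ \cite{CDL24,NP24}, and $2^{\tilde O(k^{1/3})}$ adaptive queries suffice \cite{CPS25}. The first superpolynomial adaptive lower bound, for gaps tending to zero, is due to Chen and Patel \cite{CP23}. They hide a set of $\ell$ coordinates and condition a random function to have odd weight on each subcube spanned by that set. This moves the function slightly closer to a junta. To detect the change, they compare expected biases by a coupling argument and estimate both distances to high precision.

Tal and Yuan \cite{TY26} later treated distances close to $1/2$. They plant a random junta on an error-correcting code inside each hidden subcube and leave all other values random. The planted values must outweigh the fluctuations of the random ones, so the code needs both high rate and large distance; it comes from the Gilbert--Varshamov bound. Their lower bound is superpolynomial only when the distances tend to $1/2$.\medskip

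\noindent\textbf{Our Contribution.}
We give a new proof of the main theorem of Chen and Patel.

\begin{theorem}[{\cite[Theorem 1]{CP23}}]\label{thm:main}
If $0.01\le\eps_1<\eps_2\le0.49$ and $\eps_2-\eps_1\ge2^{-O(k^{0.99})}$, then every $(k,\eps_1,\eps_2)$-tester has query complexity $k^{\Omega(\log(1/(\eps_2-\eps_1)))}$.\footnote{As in \cite{CP23}, the endpoints $0.01$ and $0.49$ can be replaced by any constants in $(0,1/2)$. Our proofs are written in this generality.}
\end{theorem}

The proof extends to small distances. The following bound appears as \cite[Theorem 3]{CP23} under the extra hypothesis $(1-\eps_1/\eps_2)^{-1}\ge\log^{O(1)}(1/\eps_2)$, which we do not need.

\begin{theorem}\label{thm:small}
If $0\le\eps_1<\eps_2\le0.49$ and $\eps_2-\eps_1\ge2^{-O(k^{0.99})}$, then every $(k,\eps_1,\eps_2)$-tester has query complexity $k^{\Omega(\log(\eps_2/(\eps_2-\eps_1)))}$.
\end{theorem}

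The idea is to plant a junta on a set $P$ that \emph{does not depend on the hidden coordinates}. The tester may then know $P$, so there is no need to conceal it among random values. We surround it instead with a parity of $k+1$ new variables, on which every $k$-junta errs exactly half the time. What remains is the easy comparison of \cite{CG04}, carried out on $P$: in one case some junta is always right, and in the other every junta is wrong about half the time. As a result, we need no estimate of the bias of a subcube, no concentration bound for the yes-instances, and no asymptotically good code. Large gaps, for which \cite{CP23} invokes \cite{CG04}, need no separate treatment.

Several ingredients come from earlier work. Lemma~\ref{lem:queries} is the decision tree argument of \cite{CP23}, which resembles the classical lower bound for Simon's problem \cite{Sim97}. Reserving some coordinates to adjust the distances also follows \cite{CP23}, and planting a random junta on a sparse set follows \cite{TY26}. Proving tolerant lower bounds by completing partial functions is the approach of \cite{PRW22}, based on an observation in \cite{DRTV18}, and the property of parity used above is standard. Our contribution is the fixed set $P$ and its combination with the parity. Our hard functions have up to $3k+1$ variables, while those of \cite{CP23} have $k+o(k)$. We do not revisit the separate result of \cite{CP23} on relaxed testers.\medskip

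\noindent\textbf{Notation.}
We write $\dist(f,g)$ for the fraction of inputs on which $f$ and $g$ differ, and $\dist(f,\calJ_k)$ for its minimum over all $k$-juntas $g$. Random objects are in boldface, logarithms are in base $2$, and asymptotic statements are for large $k$. The only result we use without proof is Hoeffding's inequality \cite{Hoe63}: for $\theta>0$, a sum of $N$ independent uniform bits is at most $(1/2-\theta)N$ with probability at most $e^{-2\theta^2N}$.

\section{The Lower Bound for Tolerant Junta Testing}

Fix a constant $0<\theta\le0.01$ and let $w=\lceil3\log(1/\theta)\rceil$. We work with distances in $[\theta,1/2-\theta]$, so the theorems as stated correspond to $\theta=0.01$ and $w=20$. Theorem~\ref{thm:main} will follow from an explicit bound.

\begin{theorem}\label{thm:explicit}
Let $\ell\ge1$ and $k\ge w\ell$ be integers, and put $m=\lfloor k/(w\ell)\rfloor$ and $\rho=2^{-w(\ell-1)}$. For every $\eps\in[\theta,1/2-\theta]$, every $(k,(1-\rho^2)\eps,\eps)$-tester has query complexity greater than $\frac12m^{\ell/2}$.
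\end{theorem}

Consider $\ell\times m$ matrices whose entries are $w$-bit words, added by bitwise XOR. Call such a matrix \emph{balanced} if all its rows have the same sum. The row sums of a uniform matrix are independent and uniform, so exactly a $\rho$ fraction of matrices are balanced. A \emph{transversal} is a set of positions with one position in each row; there are $m^\ell$ transversals. The construction rests on the following fact.

\begin{lemma}\label{lem:key}
For distinct balanced matrices $X$ and $X'$, there is at most one transversal outside which they agree.
\end{lemma}

\begin{proof}
Suppose they agree outside a transversal $J$. Then the entries of $X\oplus X'$ on $J$ are its row sums. These are all equal, and they are nonzero because $X\ne X'$. Hence $J$ is exactly the set of positions where $X$ and $X'$ differ.
\end{proof}

Our functions take inputs $(x,z)$, where $z\in\{0,1\}^{k+1}$ and $x=(a,X)$ consists of a matrix $X$ as above and a string $a$ of $r:=k-w\ell(m-1)$ bits. Note that $r\ge w\ell$ and that $x$ has $k+w\ell\le2k$ bits. Deleting the entries of $X$ on a transversal $J$ leaves exactly $k$ bits of $x$, which we denote by $x_{-J}$.

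Fix a set $A\subseteq\{0,1\}^r$ of density $\alpha\ge2\theta$. Its only role is to scale the distances, and we choose $\alpha$ at the end; on a first reading one may take $\alpha=1$. Let
\[
P=\{(a,X): a\in A\text{ and $X$ is balanced}\}.
\]
This set has density $\alpha\rho$, so $|P|=\alpha2^{k+w}$. We extend each labeling $h:P\to\{0,1\}$ to a function
\[
f_h(x,z)=
\begin{cases}
0&\text{if }a\notin A,\\
h(x)&\text{if }x\in P,\\
z_1\oplus\dots\oplus z_{k+1}&\text{otherwise.}
\end{cases}
\]
The inputs in the third case form the \emph{parity region}, which has density $\alpha(1-\rho)$. Every $k$-junta ignores some $z_i$, and flipping $z_i$ preserves this region while flipping $f_h$ on it. Therefore
\begin{equation}\label{eq:half}
\text{every $k$-junta differs from $f_h$ on exactly half of the parity region.}
\end{equation}
Both hard distributions output $\bff=f_{\bh}$ for a random labeling $\bh$.
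\begin{enumerate}
\item[] $\calD_{NO}$: Draw $\bh:P\to\{0,1\}$ uniformly.
\item[] $\calD_{YES}$: Draw a transversal $\bJ$ and a function $\bgg:\{0,1\}^k\to\{0,1\}$ uniformly and independently, and set $\bh(x)=\bgg(x_{-\bJ})$.
\end{enumerate}

We first show that an algorithm with few queries behaves similarly on the two distributions.

\begin{lemma}\label{lem:queries}
If a randomized adaptive algorithm $\ALG$ makes at most $\frac12m^{\ell/2}$ queries, then
\[
\Pr_{\bff\sim\calD_{YES}}[\ALG\text{ rejects }\bff]\ \ge\ \frac78\Pr_{\bff\sim\calD_{NO}}[\ALG\text{ rejects }\bff].
\]
\end{lemma}

\begin{proof}
By averaging over its coins, we may assume that $\ALG$ is deterministic. A query to $f_h$ either has an answer known in advance or reads one value of $h$. So we may view $\ALG$ as a decision tree that queries $h$ and never repeats a point.

Fix a leaf, and let $x^{(1)},\dots,x^{(t)}\in P$ be the points queried on the path to it. Under $\calD_{NO}$ the leaf is reached with probability $2^{-t}$. By Lemma~\ref{lem:key}, the strings $x^{(1)}_{-J},\dots,x^{(t)}_{-J}$ are distinct for all but at most $\binom t2\le m^\ell/8$ transversals $J$. When they are distinct, the values of $\bgg$ on them are independent uniform bits. So under $\calD_{YES}$ the leaf is reached with probability at least $\frac78\cdot2^{-t}$. Now sum over the rejecting leaves.
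\end{proof}

Next we bound the distances to $k$-juntas, starting with $\calD_{NO}$.

\begin{lemma}\label{lem:no}
With probability at least $0.99$, a function $\bff\sim\calD_{NO}$ satisfies $\dist(\bff,\calJ_k)>\alpha(1/2-\theta\rho)$.
\end{lemma}

\begin{proof}
There are at most $2^{2k}\cdot2^{2^k}\le4^{2^k}$ functions of $x$ that are $k$-juntas. Also $|P|=\alpha2^{k+w}\ge2\theta^{-2}2^k$. By Hoeffding's inequality and a union bound, each of these juntas differs from $\bh$ on more than a $1/2-\theta$ fraction of $P$, except with probability at most
\[
4^{2^k}e^{-2\theta^2|P|}\le(4/e^4)^{2^k}<0.01.
\]
Suppose this holds, and let $g(x,z)$ be any $k$-junta. For each fixed $z$, the function $g(\cdot,z)$ is one of the juntas just considered. Adding the errors with $x\in P$ to those counted by \eqref{eq:half} gives
\[
\dist(\bff,g)>\alpha\rho\,(1/2-\theta)+\alpha(1-\rho)/2=\alpha(1/2-\theta\rho).\qedhere
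\]
\end{proof}

\begin{lemma}\label{lem:yes}
A function $\bff\sim\calD_{YES}$ always satisfies $\dist(\bff,\calJ_k)\le\alpha(1-\rho)/2$.
\end{lemma}

\begin{proof}
Consider the function that equals $\bgg(x_{-\bJ})$ when $a\in A$ and $0$ otherwise. It is a $k$-junta, since $a$ is part of $x_{-\bJ}$. It agrees with $\bff$ outside the parity region, so \eqref{eq:half} gives the bound.
\end{proof}

It remains to choose $\alpha$, and then $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\alpha$ be $\eps/(1/2-\theta\rho)$ rounded up to a multiple of $2^{-r}$. Then $2\theta\le\alpha\le1$, so a set $A$ of this density exists. Since $\theta\le0.01$ and $2^{-r}\le2^{-w}\rho\le\eps\rho$, we have
\[
\alpha\le\frac{2\eps}{1-2\theta\rho}+2^{-r}\le2\eps(1+\rho/2)+\eps\rho=2\eps(1+\rho).
\]
By Lemma~\ref{lem:yes}, every function from $\calD_{YES}$ is therefore within distance $(1-\rho^2)\eps$ of a $k$-junta. By Lemma~\ref{lem:no}, a function from $\calD_{NO}$ is at distance more than $\eps$ from all $k$-juntas with probability at least $0.99$. If a tester made at most $\frac12m^{\ell/2}$ queries, Lemma~\ref{lem:queries} would give $\frac13\ge\frac78\cdot0.99\cdot\frac23$, which is false.
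\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use only that $0\le\eps_1<\eps_2$, that $\eps_2\in[\theta,1/2-\theta]$, and that $\eps_2-\eps_1\ge2^{-O(k^{0.99})}$. Take
\begin{equation}\label{eq:ell}
\ell=1+\left\lfloor\frac1{2w}\log\frac{\eps_2}{\eps_2-\eps_1}\right\rfloor.
\end{equation}
Then $\rho^2\ge1-\eps_1/\eps_2$, so a $(k,\eps_1,\eps_2)$-tester is also a $(k,(1-\rho^2)\eps_2,\eps_2)$-tester. The hypothesis on the gap gives $\ell=O(k^{0.99})$, so $k\ge w\ell$ and $m=\Omega(k^{0.01})$. Theorem~\ref{thm:explicit} now gives a lower bound of $k^{\Omega(\ell)}$. Finally, $\log(1/(\eps_2-\eps_1))\le2w\ell+\log(1/\theta)=O(\ell)$.
\end{proof}

\section{Lower Bounds for Small Distances}

To prove Theorem~\ref{thm:small}, we observe that one additional variable can halve the distance exactly.

\begin{lemma}\label{lem:halve}
Let $f$ be a Boolean function and let $F(y,u)=f(y)\wedge u$, where $u$ is a new variable. Then $\dist(F,\calJ_{k+1})=\frac12\dist(f,\calJ_k)$.
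\end{lemma}

\begin{proof}
If $g$ is a $k$-junta, then $g\wedge u$ is a $(k+1)$-junta at distance $\frac12\dist(f,g)$ from $F$. Conversely, let $G$ be a $(k+1)$-junta, and let $g_0$ and $g_1$ be its restrictions to $u=0$ and $u=1$. Then
\[
2\dist(F,G)=\dist(0,g_0)+\dist(f,g_1).
\]
If $G$ depends on $u$, then $g_1$ is a $k$-junta. Otherwise $g_0=g_1$, and the right side is at least $\dist(f,0)$ by the triangle inequality. In both cases the right side is at least $\dist(f,\calJ_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $s\ge0$ be the least integer with $2^s\eps_2\ge\theta$. Then $2^s\eps_2\le\max\{\eps_2,2\theta\}\le1/2-\theta$ and $s\le\log(1/\eps_2)=O(k^{0.99})$. In Lemma~\ref{lem:halve}, a query to $F$ costs at most one query to $f$. Applying the lemma $s$ times thus turns a $(k,\eps_1,\eps_2)$-tester into a $(k-s,2^s\eps_1,2^s\eps_2)$-tester with no additional queries. The new parameters meet the conditions used in the proof of Theorem~\ref{thm:main}, and the value of $\ell$ in \eqref{eq:ell} is unchanged. The query complexity is therefore $(k-s)^{\Omega(\ell)}=k^{\Omega(\ell)}$, as required.
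\end{proof}

\section{Barriers to Improving the Construction}

To our knowledge, it remains open whether some fixed constant gap requires superpolynomially many adaptive queries. A different choice of linear constraints in our construction will not settle this. Suppose that balance is replaced by any $d\ge1$ independent homogeneous linear equations over $\mathbb F_2$ in the $O(k)$ bits of $X$, so that $\rho=2^{-d}$. To keep $|P|>2^k$, we must delete more than $d$ bits. Any $d+1$ of the deleted bits support a nonzero solution $V$, and the planted labeling satisfies $h(a,X\oplus V)=h(a,X)$ throughout $P$. An algorithm can check each of the $k^{O(d)}$ candidates for $V$ on $O(k)$ disjoint pairs of points. For a uniformly random labeling, with high probability no candidate passes. So $k^{O(\log(1/\rho))}$ queries distinguish any two distributions of this form.

\end{document}
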